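\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Horn's problem for unbounded self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible spectra of three unbounded self-adjoint operators, one of which is the sum of the other two. For operators that are bounded from below and have discrete spectrum, the eigenvalues of $A$, $B$, and their form sum are characterized by Horn's inequalities alone, with no trace condition. This extends the theorem of Klyachko and of Knutson and Tao to unbounded operators. Essential spectrum produces exactly one further condition, which is the divergence of a series. When the problem is not semibounded, there are no constraints at all. We also show that form sums cannot be avoided: some admissible eigenvalues force the domains of $A$ and $B$ to intersect trivially.
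\end{abstract}

\maketitle

\section{Introduction}

Horn's problem asks which eigenvalues the sum of two hermitian matrices with given eigenvalues can have. The question goes back to Weyl \cite{weyl}. Horn \cite{horn} conjectured that the answer consists of the trace identity and a recursively defined system of inequalities, and this was proved by Klyachko \cite{kl} and by Knutson and Tao \cite{kt}; see the survey \cite{fu1}. Friedland \cite{fr} and Fulton \cite{fu2} treated the inequality $C\le A+B$ and positive trace class operators. Bercovici, Li, and Timotin \cite{blt} solved the problem for all compact self-adjoint operators, up to the dimensions of the kernels. There are also versions for finite factors \cite{bl,bcdlt}. The simpler relative of Horn's problem is the Schur-Horn theorem on diagonals, whose infinite dimensional theory is now highly developed \cite{bj1,bj2,bj3}. Bownik, Jasper, and Siudeja \cite{bjs} extended that theorem to unbounded operators with discrete spectrum, and found that the trace condition disappears because mass can vanish at infinity.

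The aim of this paper is to solve Horn's problem for unbounded operators. To our knowledge, no sufficiency result was previously available in this setting.

Throughout, $\Hil$ is a separable infinite dimensional complex Hilbert space. If a self-adjoint operator $T$ is bounded from below, we write $q_T$ for its closed quadratic form, and set $q_T=\infty$ outside the form domain $Q(T)$. Its min-max values
\[
\la_k(T)=\inf_{\dim S=k}\ \sup\{q_T(f):f\in S,\ \|f\|=1\}
\]
form a nondecreasing sequence $\la(T)$. The limit of a nondecreasing sequence $\alpha$ is denoted by $\alpha_\infty$. Thus $\la_\infty(T)=\inf\sigma_{ess}(T)$. This is infinite exactly when $T$ has discrete spectrum, and then $\la(T)$ is the list of eigenvalues. If $Q(A)\cap Q(B)$ is dense, the \emph{form sum} $A\dotplus B$ is the self-adjoint operator with form $q_A+q_B$. It equals the closure of $A+B$ whenever that closure is self-adjoint.

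Let $I=\{i_1<\dots<i_r\}$, $J=\{j_1<\dots<j_r\}$, $K=\{k_1<\dots<k_r\}$ be subsets of $\N$. Recursively, $(I,J,K)$ is a \emph{Horn triple} if $\sum_s (i_s+j_s-k_s)=r(r+1)/2$ and
\[
\sum_{s\in I'}i_s+\sum_{s\in J'}j_s\le\sum_{s\in K'}k_s+\frac{p(p+1)}2
\]
for all Horn triples $(I',J',K')$ of $p$-element subsets of $\{1,\dots,r\}$ with $p<r$. It follows easily from the matrix case that $\alpha=\la(A)$, $\beta=\la(B)$, and $\gamma=\la(A\dotplus B)$ satisfy
\begin{equation}\label{horn}
\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j\le\sum_{k\in K}\gamma_k
\qquad\text{for all Horn triples }(I,J,K).
\end{equation}
Our main result is the converse.

\begin{thm}\label{main}
Let $\alpha,\beta,\gamma$ be nondecreasing unbounded sequences. There exist self-adjoint operators $A$ and $B$, bounded from below, such that
\[
\la(A)=\alpha,\qquad\la(B)=\beta,\qquad\la(A\dotplus B)=\gamma
\]
if and only if \eqref{horn} holds.
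\end{thm}

In particular, nothing bounds the eigenvalues of the sum from above. Neither the trace identity nor the reverse inequalities that replace it for compact operators \cite{blt} survive. For instance, one may raise a single eigenvalue of the sum and keep all other eigenvalues of the three operators fixed. Unlike the diagonals in \cite{bjs}, however, the solutions cannot always be found within operator domains. Theorem \ref{example} gives sequences satisfying \eqref{horn} for which every solution has $\dom A\cap\dom B=\{0\}$.

Next we allow essential spectrum. Let $m_T(\Delta)\in\{0,1,\dots,\infty\}$ be the rank of the spectral projection of $T$ for a bounded open interval $\Delta$. We write $T\sim T'$ if $m_T=m_{T'}$. This means that $T$ and $T'$ have the same spectrum, and the same multiplicities at its isolated points.

\begin{thm}\label{ess}
Let $A_*,B_*,C_*$ be unbounded self-adjoint operators, bounded from below, with min-max sequences $\alpha,\beta,\gamma$, where $\beta_\infty\le\alpha_\infty$. There exist $A\sim A_*$ and $B\sim B_*$ with $A\dotplus B\sim C_*$ if and only if:
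\begin{enumerate}
\item[(i)] $(\alpha,\beta,\gamma)$ satisfies \eqref{horn}, and
\item[(ii)] if $\beta_\infty<\alpha_\infty=\infty$, then $(\alpha',\beta,\gamma)$ satisfies \eqref{horn} for some sequence $\alpha'$ with
\[
\alpha_k\le\alpha_k'\le\alpha_{k+1}\quad\text{for all }k\in\N
\qquad\text{and}\qquad\sum_{k=1}^\infty(\alpha'_k-\alpha_k)=\infty.
\]
\end{enumerate}
\end{thm}

In the remaining case there is no obstruction, even if the unitary equivalence classes are prescribed and the sum is required to be an operator sum.

\begin{thm}\label{indef}
Let $T_1,T_2,T_3$ be unbounded self-adjoint operators on $\Hil$. Suppose that at least two are unbounded from above and at least two are unbounded from below. Then there are unitaries $U_i$ such that the operators $U_i^*T_iU_i$ have a common core on which their sum is zero.
\end{thm}

These theorems cover all triples of unbounded operators. Indeed, if the hypothesis of Theorem \ref{indef} fails, then after relabeling and a change of sign $T_1$ and $T_2$ are bounded from below. A solution requires the same of $-T_3$, and we are in the setting of Theorem \ref{ess}. We do not consider triples with a bounded member.

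In Section \ref{S2} we solve the inequality $A\dotplus B\le C$ and reduce the problem of turning it into an equality to an approximation problem. The proof of Theorem \ref{main} then borrows from \cite{bjs} the distinction between conserved and vanishing mass, and the idea of moving mass by a small rotation toward a vector of high energy. For sums such a rotation disturbs infinitely many eigenvalues, and the errors must be repaired without losing what was gained. This is done in Section \ref{S3}, by means of an exchange property of Horn's inequalities and a stability estimate that does not depend on the dimension. Section \ref{S4} completes the proof. Theorems \ref{ess} and \ref{indef} are proved in Sections \ref{S5} and \ref{S6}, and Section \ref{S7} contains examples.

\section{Inequality to equality reductions}\label{S2}

We call a triple of nondecreasing sequences \emph{admissible} if it satisfies \eqref{horn}. For sequences of finite length $N$, only Horn triples contained in $\{1,\dots,N\}$ are used. We rely on the following form of the solution of Horn's problem, due to Fulton \cite{fu2}; see also \cite[Theorem 2.1]{blt}. We have changed signs so that eigenvalues increase.

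\begin{thm}\label{fulton}
There exist hermitian $N\times N$ matrices $A,B,C$ with eigenvalues $\alpha,\beta,\gamma$ and $A+B\le C$ if and only if $(\alpha,\beta,\gamma)$ is admissible.
\end{thm}

Adding constants, we assume in Sections \ref{S2}--\ref{S5} that $A,B,C\ge1$, and that the terms of $\alpha,\beta,\gamma$ are at least $1$. Inequalities between operators are meant for their forms, and those between sequences are meant termwise. We write $xx^*$ for the operator $f\mapsto\ip fx x$.

For $T\ge1$ the forms of $T$ and $T^{-1}$ are Legendre transforms of each other:
\begin{equation}\label{leg}
q_T(f)=\sup_{y\in\Hil}\big(2\operatorname{Re}\ip fy-\ip{T^{-1}y}y\big).
\end{equation}
This gives the formula for the parallel sum \cite{at},
\begin{equation}\label{par}
\ip{(A\dotplus B)^{-1}f}f=\inf_{y+z=f}\big(\ip{A^{-1}y}y+\ip{B^{-1}z}z\big).
\end{equation}
It also shows that $q_A+q_B\le q_C$, that is, $A\dotplus B\le C$, if and only if
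\begin{equation}\label{dual}
\ip{C^{-1}(y+z)}{y+z}\le\ip{A^{-1}y}y+\ip{B^{-1}z}z\qquad\text{for all }y,z\in\Hil.
\end{equation}

If $\la(T)\ge\alpha$, we can \emph{lower} $T$ to an operator $T'\le T$ with $\la(T')=\alpha$. When $\alpha_\infty=\infty$, keep the eigenvectors and replace the eigenvalues. Otherwise $\min(T,\alpha_\infty)-\alpha_\infty$ is compact. Choose orthonormal eigenvectors $u_k$ of $\min(T,\alpha_\infty)$ with eigenvalues $\min(\la_k(T),\alpha_\infty)$, and put $T'=\alpha_\infty+\sum_k(\alpha_k-\alpha_\infty)u_ku_k^*$.

\begin{lem}\label{weak}
Let $C\ge1$ have an orthonormal basis of eigenvectors, and let $\Hil_N$ be the span of the first $N$ of them. Let $A_N,B_N$ act on $\Hil_N$, have eigenvalues $(\alpha_k)_{k\le N}$, $(\beta_k)_{k\le N}$, and satisfy $A_N+B_N\le C|_{\Hil_N}$. Suppose that $A_N^{-1},B_N^{-1}$, extended by zero, converge weakly along a subsequence to $X,Y$. Then $X,Y$ are injective, and
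\[
X^{-1}\dotplus Y^{-1}\le C,\qquad\la(X^{-1})\ge\alpha,\qquad\la(Y^{-1})\ge\beta.
\]
\end{lem}

\begin{proof}
Inequality \eqref{dual} passes to the limit, and it implies $X,Y\ge C^{-1}$. For $N\ge k$ we have $A_N^{-1}\le1/\alpha_k+K_N$, where $K_N$ is a positive contraction of rank less than $k$. Weak limits of such $K_N$ have rank less than $k$. Hence $\la_k(X^{-1})\ge\alpha_k$, and similarly for $Y$.
\end{proof}

The next lemma is the analogue of the results for compact operators in \cite{fr,fu2}.

\begin{lem}\label{ineq}
If $A\dotplus B\le C$, then $(\la(A),\la(B),\la(C))$ is admissible. Conversely, every admissible triple $(\alpha,\beta,\gamma)$ arises in this way from operators with $A\le\alpha_\infty$, $B\le\beta_\infty$, and $C=\diag\gamma$.
\end{lem}

\begin{proof}
Given $N$ and $\eps>0$, the spectral theorem gives an $N$-dimensional subspace of $Q(C)$ on which the eigenvalues of $q_C$ are at most $\la_k(C)+\eps$. On this subspace the eigenvalues of $q_A$ and $q_B$ are at least $\la_k(A)$ and $\la_k(B)$. Apply Theorem \ref{fulton} and let $\eps\to0$. For the converse, apply Theorem \ref{fulton} for each $N$, then Lemma \ref{weak}, and lower $X^{-1}$ and $Y^{-1}$.
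\end{proof}

Equality will be obtained from the following application of the Baire category theorem.

\begin{lem}\label{baire}
Let $A_*,B_*,C_*\ge1$. Let $\Y$ be a nonempty set of triples $(A,B,C)$ with $A\dotplus B\le C$ and $m_T\le m_{T_*}$ for $T=A,B,C$. Give $\Y$ the topology of strong convergence of the inverses. Suppose that each of the following conditions defines a dense subset of $\Y$:
\begin{enumerate}
\item[(a)] $\ip{(A\dotplus B)^{-1}f}f<\ip{C^{-1}f}f+\eps$, where $\eps>0$ and $f$ belongs to a fixed dense subset of $\Hil$;
\item[(b)] $m_T(\Delta)\ge r$, where $T$ is one of $A,B,C$ and $r\le m_{T_*}(\Delta)$ is an integer.
\end{enumerate}
Then there exist $A\sim A_*$ and $B\sim B_*$ with $A\dotplus B\sim C_*$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the strong closure of the set of triples $(A^{-1},B^{-1},C^{-1})$ coming from $\Y$. It consists of positive contractions and is completely metrizable. We have $m_T(\Delta)=\operatorname{rank}\varphi(T^{-1})$ for a suitable continuous function $\varphi$ on $[0,1]$, and this rank is lower semicontinuous. Therefore (b) is an open condition on $\mathcal X$, and the bounds $m_T\le m_{T_*}$ hold throughout $\mathcal X$, as does \eqref{dual}. Condition (a), written by means of \eqref{par}, is open. The condition that the range of the third coordinate meets a given ball is also open, and it holds on $\Y$.

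Use intervals with rational endpoints, countably many $f$ and $\eps$, and a countable base of balls. Some point of $\mathcal X$ satisfies all these conditions. Its third coordinate is injective, and by \eqref{dual} so are the other two. Their inverses $A,B,C$ have the required spectra, and $A\dotplus B=C$ by \eqref{dual} and (a).
\end{proof}

We shall also use two standard facts about perturbations.

\begin{lem}\label{pert}
Let $T\ge1$ have discrete spectrum.
\begin{enumerate}
\item[(i)] If $K$ is self-adjoint and of trace class, then $\delta_k=\la_k(T+K)-\la_k(T)$ satisfy
\[
\sum|\delta_k|\le\|K\|_1,\qquad\sum\delta_k=\tr K,\qquad\sum(\delta_k)_+\le\tr K_+.
\]
\item[(ii)] If bounded self-adjoint operators $K_l$ tend to $0$ weakly, then $(T+K_l)^{-1}\to T^{-1}$ in norm, and $\la_k(T+K_l)\to\la_k(T)$ for each $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_n,P_n'$ project onto the first $n$ eigenvectors of $T$ and $T+K$. Ky Fan's principle gives $\tr P_n'K\le\sum_{k\le n}\delta_k\le\tr P_nK$. This proves (i) for $K\ge0$, and in general we pass through $T+K_+$. For (ii), note that $T^{-1/2}K_lT^{-1/2}\to0$ in norm.
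\end{proof}

\section{Conservation of mass and stability}\label{S3}

We begin in $\CC^N$, with the description of Horn's problem by flags that is due to Klyachko \cite{kl}. Let $P(F)$ denote the orthogonal projection onto $F$. Given ordered eigenbases of $A,B,C$, let $F^1_k$ and $F^2_k$ be spanned by the eigenvectors for the $k$ largest eigenvalues of $A$ and of $B$. Let $F^3_k$ be spanned by the eigenvectors for the $k$ smallest eigenvalues of $C$. Then
\begin{equation}\label{flags}
A+B-C=\sum_Fw_FP(F)-c,\qquad c=\gamma_N-\alpha_1-\beta_1.
\end{equation}
Here $F$ runs over the indexed family $F^s_k$ with $1\le k<N$, and $w_F\ge0$ is the gap between the two consecutive eigenvalues that $F$ separates. Conversely, three complete flags and three eigenvalue lists determine $A,B,C$. For a subspace $S$ set
\[
d(S)=c\dim S-\sum_Fw_F\dim(S\cap F).
\]
This is a linear function of $(\alpha,\beta,\gamma)$. The part involving $\gamma$ is $\sum_{k\in K(S)}\gamma_k$, where $K(S)$ is the set of those $k$ for which $S\cap F^3_k\ne S\cap F^3_{k-1}$.

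Call a triple of flags \emph{generic} if, for each subspace $S$ and each other triple $\widetilde F$, there is a subspace $\widetilde S$ with $\dim\widetilde S=\dim S$ and $\dim(\widetilde S\cap\widetilde F^s_k)\ge\dim(S\cap F^s_k)$ for all $s,k$. Generic triples form an open dense set. Indeed, since Grassmannians are projective, the triples admitting a subspace with given lower bounds on these dimensions form a Zariski closed set. There are finitely many such sets, and a triple is generic exactly when it avoids the proper ones.

The next lemma is a variant of the Kempf-Ness argument \cite{kn,kl}.

\begin{lem}\label{scale}
Fix a generic triple of flags. Then $(\alpha,\beta,\gamma)$ is admissible if and only if $d(S)\ge0$ for all $S$. If $d(S)>0$ for all $S\ne0$, then for each positive definite $D$ there is a positive definite $g$ such that
\begin{equation}\label{crit}
\sum_Fw_FP(gF)+gDg=c.
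\end{equation}
\end{lem}

\begin{proof}
We prove the second assertion first. For positive definite $h$, let $h_F$ be its compression to $F$, and put
\[
\Phi(h)=\sum_Fw_F\log\det h_F+\tr(hD)-c\log\det h.
\]
The derivative of $\Phi$ at $h=g^2$ in the direction $gXg$ is $\tr X\big(\sum w_FP(gF)+gDg-c\big)$. So it suffices to show that $\Phi$ attains its infimum.

Take a minimizing sequence, and write $t_1\le\dots\le t_N$ for the eigenvalues of its terms. We may assume that the eigenbases converge to $e_1,\dots,e_N$. Let $S_r=\lspan\{e_1,\dots,e_r\}$ and $I(F)=\{r:F\cap S_r\ne F\cap S_{r-1}\}$. The Pl\"ucker coordinate of $F$ with index $I(F)$ in the limiting basis is nonzero. By the Cauchy-Binet formula, there is $\kappa>0$ such that eventually $\det h_F\ge\kappa\prod_{r\in I(F)}t_r$ for all $F$. Summation by parts gives
\[
\Phi(h)\ge\la_1(D)t_N-d(S_N)\log t_N+\sum_{r<N}d(S_r)\log\frac{t_{r+1}}{t_r}-O(1).
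\]
Hence all $t_r$ stay in a compact subset of $(0,\infty)$, and the infimum is attained.

If $d\ge0$, apply this to $\gamma+\delta$. By \eqref{flags} and \eqref{crit}, the flags $gF$ give matrices with $A+B\le C$. Letting $\delta\to0$ shows that $(\alpha,\beta,\gamma)$ is admissible. Conversely, suppose that $A+B\le C$, with flags $\widetilde F$. Since $\dim(\widetilde S\cap\widetilde F)\le\tr P(\widetilde S)P(\widetilde F)$, genericity gives $d(S)\ge\tr P(\widetilde S)(C-A-B)\ge0$.
\end{proof}

From now on $\alpha$ and $\beta$ are fixed, and we call $\gamma$ admissible if $(\alpha,\beta,\gamma)$ is.

\begin{lem}\label{exch}
Let $\gamma$ and $\gamma'$ be admissible, and let $\eta=\min(\gamma,\gamma')$. Then there is an admissible $\gamma''$ such that
\[
\eta\le\gamma''\le\gamma\qquad\text{and}\qquad\sum_k(\gamma''_k-\eta_k)\le\sum_k(\gamma'_k-\gamma_k)_+.
\]
\end{lem}

\begin{proof}
By a diagonal argument and Fatou's lemma, it suffices to treat sequences of length $N$. Among the admissible sequences between $\eta$ and $\gamma$, let $\gamma''$ have the smallest sum. Fix generic flags and form $d$ with $\gamma''$. The function $d$ is nonnegative, and
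\[
d(S+S')+d(S\cap S')\le d(S)+d(S').
\]
Thus there is a subspace $S$ with $d(S)=0$ that contains every other such subspace $S'$. In particular $K(S')\subset K(S)$.

Let $[p,q]$ be a maximal interval of indices on which $\gamma''$ is constant. The spaces $F^3_k$ with $p\le k<q$ have weight zero, so moving them changes neither $d$ nor $S$. Move them slightly, keeping the triple generic, into general position with respect to the image of $S\cap F^3_q$ in $F^3_q/F^3_{p-1}$. Then $K(S)\cap[p,q]$ is a final segment of $[p,q]$. Do this for every such interval.

Suppose that $\gamma''_k>\eta_k$ for some $k\notin K(S)$, say $k\in[p,q]$. Then $p\notin K(S)$ and $\gamma''_p>\eta_p$. Only finitely many linear functions $d(S')$ occur, and none of those that vanish involves $\gamma''_p$. By Lemma \ref{scale} we may decrease $\gamma''_p$ slightly, which is a contradiction. So $\gamma''=\eta$ outside $K(S)$. Since $d(S)=0$ and $\gamma'$ is admissible, we also have $\sum_{K(S)}\gamma''_k\le\sum_{K(S)}\gamma'_k$. Subtracting $\sum_{K(S)}\eta_k$ finishes the proof.
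\end{proof}

\begin{defn}
An admissible sequence $\gamma$ is \emph{minimal} if there is no other admissible $\gamma'\le\gamma$.
\end{defn}

Every admissible $\gamma$ dominates a minimal sequence. To see this, minimize $\sum2^{-k}\arctan\gamma'_k$ over the admissible $\gamma'\le\gamma$, which form a compact set in the product topology. If $\gamma$ is minimal in Lemma \ref{exch}, then $\gamma''=\gamma$. Therefore
\begin{equation}\label{mass}
\sum_k(\gamma_k-\gamma'_k)_+\le\sum_k(\gamma'_k-\gamma_k)_+
\qquad\text{for $\gamma$ minimal and $\gamma'$ admissible.}
\end{equation}
This is our substitute for the trace identity.

We now show that an approximate solution is close to an exact one, uniformly in $N$. The idea of bounding the displacement caused by a scaling comes from work on the Paulsen problem \cite{kllr}. The use of monotonicity for this purpose is modeled on Hamilton and Moitra \cite{hm}.

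\begin{lem}\label{fin}
Let $A,B,C\ge1$ be $N\times N$ matrices with admissible eigenvalues. Suppose that $A+B\le C+R$, where $R\ge0$ and $\tr R\le\eps$. Then there are unitary conjugates $A',B',C'$ of $A,B,C$ such that $A'+B'\le C'$ and
\begin{equation}\label{est}
\|(T')^{-1}-T^{-1}\|\le\sqrt{2n^3\eps}+\frac1{\la_n(T)}\qquad\text{for }T=A,B,C\text{ and }n\le N.
\end{equation}
\end{lem}

\begin{proof}
Replace $C$ by $C+\delta$, and rotate the eigenbases by an amount that is small compared with $\delta$. By compactness, it suffices to prove the lemma after this change. So we may assume that the flags are generic, that $d(S)>0$ for $S\ne0$, and that $D=C+R-A-B$ is positive definite. Take $g$ from Lemma \ref{scale}, put $h=g^2$, and let $A',B',C'$ have the flags $gF$. Then $A'+B'\le C'$ and
\begin{equation}\label{diff}
\sum_Fw_F\big(P(gF)-P(F)\big)+gDg-D=-R.
\end{equation}
For $t>0$ put
\[
\psi_t(x)=\frac t{t+x},\qquad\rho_t(F)=\tr\psi_t(h)\big(P(F)-P(gF)\big).
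\]
The function $\varphi=\psi_t(1)-\psi_t$ satisfies $|\varphi|\le1$ and $\varphi(x)(x-1)\ge0$. Multiplying \eqref{diff} by $\varphi(h)$ and taking traces, we get
\begin{equation}\label{flux}
\sum_Fw_F\rho_t(F)\le\eps\qquad\text{for all }t>0.
\end{equation}

Let $v_i$ be an orthonormal eigenbasis of $h_F$, with eigenvalues $t_i$. Then $v_i'=gv_i/\sqrt{t_i}$ is an orthonormal basis of $gF$. Since $\ip{(1-h/t_i)v_i}{v_i}=0$,
\[
\rho_t(F)=\sum_i\ip{(\psi_t(h)-\psi_t(t_i))(1-h/t_i)v_i}{v_i}.
\]
Every term is nonnegative, because $\psi_t$ is decreasing. Moreover,
\[
\Big(\frac1{1+x}-\frac12\Big)(1-x)=\frac{(1-x)^2}{2(1+x)}\ge\frac{(1-\sqrt x)^2}2
\]
shows that $\|v_i-v_i'\|^2\le2\rho_{t_i}(F)$. Using \eqref{flux} once for each $i$, we obtain
\[
w_F\|P(gF)-P(F)\|^2\le w_F\sum_i\|v_i-v_i'\|^2\le2\eps\dim F.
\]
The quantity $\rho_t(F)$ is unchanged when $(g,t,F)$ is replaced by $(g^{-1},1/t,F^\perp)$. So the same bound holds with $\dim F^\perp$ in place of $\dim F$.

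Let $P_k,P_k'$ project onto the first $k$ eigenvectors of $T,T'$, and write $\la_k=\la_k(T)$. We have shown that $(\la_{k+1}-\la_k)\|P'_k-P_k\|^2\le2k\eps$. Now
\[
(T')^{-1}-T^{-1}=\sum_{k<N}\Big(\frac1{\la_k}-\frac1{\la_{k+1}}\Big)(P_k'-P_k).
\]
The $k$th coefficient is at most $\min(1,\la_{k+1}-\la_k)\le\sqrt{\la_{k+1}-\la_k}$, and the terms with $k\ge n$ contribute at most $1/\la_n$. This gives \eqref{est}.
\end{proof}

For the rest of this section and in the next one, $\alpha$ and $\beta$ are unbounded. For self-adjoint operators $T_l,T\ge1$, we write $T_l\Rightarrow T$ if $\|T_l^{-1}-T^{-1}\|\to0$. If $T_l\Rightarrow T$ and all these operators have discrete spectrum, the convergence persists when the eigenvalues of $T_l$ are replaced by those of $T$.

\begin{thm}\label{stab}
Suppose that $\la(A_l)=\alpha$, $\la(B_l)=\beta$, and
\[
A_l\Rightarrow A,\qquad B_l\Rightarrow B,\qquad C_l:=A_l\dotplus B_l\Rightarrow C.
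\]
Let $\gamma^l$ be minimal sequences with $\eps_l:=\|\gamma^l-\la(C_l)\|_{\ell^1}\to0$. Then, along a subsequence, there are $A_l'\Rightarrow A$ and $B_l'\Rightarrow B$ with eigenvalues $\alpha$ and $\beta$ such that $A_l'\dotplus B_l'\Rightarrow C$ and $\la(A_l'\dotplus B_l')=\gamma^l$.
\end{thm}

\begin{proof}
Fix $l$. Let $G_l$ have the eigenvectors of $C_l$ and the eigenvalues $\gamma^l$. Let $P_N$ project onto the span $\Hil_N$ of the first $N$ of these eigenvectors. By \eqref{leg}, the form of $(P_NA_l^{-1}|_{\Hil_N})^{-1}$ is at most $q_{A_l}$ on $\Hil_N$. Its eigenvalues are at least $\alpha_1,\dots,\alpha_N$. Lower it to a matrix $A_{l,N}$ with these eigenvalues. Then $A_{l,N}^{-1}$, extended by zero, tends to $A_l^{-1}$ in norm as $N\to\infty$. Define $B_{l,N}$ in the same way. We have $A_{l,N}+B_{l,N}\le G_l|_{\Hil_N}+R$, with $R\ge0$ and $\tr R\le\eps_l$.

Lemma \ref{fin} gives matrices $A'_{l,N}+B'_{l,N}\le G'_{l,N}$. Conjugate them by a unitary $W_N$ of $\Hil$ that preserves $\Hil_N$ and takes $G'_{l,N}$ to $G_l|_{\Hil_N}$. Along a subsequence, $W_N$ converges weakly to a contraction $V_l$, and the inverses of the conjugated summands converge weakly to operators $X_l,Y_l$. By Lemma \ref{weak},
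\begin{equation}\label{XY}
X_l^{-1}\dotplus Y_l^{-1}\le G_l,\qquad\la(X_l^{-1})\ge\alpha,\qquad\la(Y_l^{-1})\ge\beta.
\end{equation}
For compact $K$ we have $W_NKW_N^*\to V_lKV_l^*$ weakly. Also $\gamma^l_n\ge\alpha_n$ by \eqref{horn}. Hence \eqref{est} implies that, as $l\to\infty$,
\begin{equation}\label{close}
\|X_l-V_lA^{-1}V_l^*\|+\|Y_l-V_lB^{-1}V_l^*\|+\|G_l^{-1}-V_lC^{-1}V_l^*\|\to0.
\end{equation}

Pass to a subsequence along which $V_l\to V$ weakly. Since $G_l\Rightarrow C$, we get $VC^{-1}V^*=C^{-1}$. It follows that the contraction $V^*$ maps the top eigenspace of $C^{-1}$ isometrically onto itself, and therefore preserves its orthogonal complement. By induction it does so for every eigenspace, so $V$ is unitary. Consequently $V_l\to V$ strongly. By \eqref{close}, the operators $V^*X_lV$, $V^*Y_lV$, $V^*G_l^{-1}V$ tend in norm to $A^{-1},B^{-1},C^{-1}$.

Lower $V^*X_l^{-1}V$ and $V^*Y_l^{-1}V$ to operators $A_l',B_l'$ with eigenvalues $\alpha,\beta$. By \eqref{XY}, $A_l'\dotplus B_l'\le V^*G_lV$. Lemma \ref{ineq} and the minimality of $\gamma^l$ show that the two sides have the same eigenvalues. Comparing successive eigenvectors by the variational principle, we see that they are equal.
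\end{proof}

\section{Sending mass to infinity}\label{S4}

The next lemma adds a finite rank positive operator to a form sum by an arbitrarily small rotation of the summands. Its mass is taken from eigenvalues of large index. The rotations of $A$ and $B$ are matched so that their large off-diagonal terms cancel.

\begin{lem}\label{jump}
Let $\la(A)=\alpha$ and $\la(B)=\beta$, with $Q(A)\cap Q(B)$ dense. Let $X:\CC^r\to Q(A)\cap Q(B)$ be linear, and put $C_1=(A\dotplus B)+XX^*$ and $t=\tr XX^*$. Then there are $A_l\Rightarrow A$ and $B_l\Rightarrow B$ with eigenvalues $\alpha$ and $\beta$ such that $A_l\dotplus B_l\Rightarrow C_1$ and
\begin{equation}\label{jump1}
\sum_k\big(\la_k(C_1)-\la_k(A_l\dotplus B_l)\big)\to t,\qquad
\sum_k\big(\la_k(A_l\dotplus B_l)-\la_k(C_1)\big)_+\to0.
\end{equation}
\end{lem}

\begin{proof}
Let $(e_i)$ be an orthonormal eigenbasis of the compact injective operator $M=A^{-1}+B^{-1}$. Let $Z_l:\CC^r\to\Hil$ have the columns $M^{-1/2}e_{l+1},\dots,M^{-1/2}e_{l+r}$, and put
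\[
U_l=A^{-1/2}Z_l,\qquad U_l'=-B^{-1/2}Z_l.
\]
Then $U_l^*U_l+U_l'^*U_l'=1$. Both $U_l$ and $U'_l$ tend to zero weakly, since $A^{-1/2}M^{-1/2}$ and $B^{-1/2}M^{-1/2}$ extend to contractions. By compactness,
\[
S_l=1+A^{-1/2}U_lX^*\qquad\text{and}\qquad S_l'=1+B^{-1/2}U_l'X^*
\]
tend to $1$ in norm. For large $l$, let $\widetilde A_l$ and $\widetilde B_l$ have the forms $q_A(S_lf)$ and $q_B(S'_lf)$. Their inverses tend in norm to $A^{-1}$ and $B^{-1}$. We have
\begin{align*}
q_A(S_lf)&=q_A(f)+2\operatorname{Re}\ip{Z_lX^*f}f+\|U_lX^*f\|^2,\\
q_B(S'_lf)&=q_B(f)-2\operatorname{Re}\ip{Z_lX^*f}f+\|U'_lX^*f\|^2.
\end{align*}
Adding these gives $\widetilde A_l\dotplus\widetilde B_l=C_1$.

Write $\widetilde A_l=G^*G$, where $G=A^{1/2}S_l=A^{1/2}+U_lX^*$ is boundedly invertible. Then $\widetilde A_l$ is unitarily equivalent to $GG^*=A+K_l$, where
\[
K_l=\Xi U_l^*+U_l\Xi^*+U_lX^*XU_l^*,\qquad\Xi=A^{1/2}X.
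\]
We have $\tr K_l=\tr(X^*XU_l^*U_l)+o(1)$, and similarly for $B$. So Lemma \ref{pert} gives
\begin{equation}\label{j2}
\sum_k(\la_k(\widetilde A_l)-\alpha_k)+\sum_k(\la_k(\widetilde B_l)-\beta_k)\to t.
\end{equation}
Let $P$ project onto the first $n$ eigenvectors of $A$. Replacing $\Xi$ by $P\Xi$ changes $K_l$ by at most $2\sqrt r\,\|(1-P)\Xi\|_2$ in trace norm. The new perturbation has a nonnegative form on the range of $1-P$, so it does not decrease $\la_k(A)$ for $k>n$. It tends to zero weakly, so its effect on the first $n$ eigenvalues tends to zero. Letting $l\to\infty$ and then $n\to\infty$, we obtain
\begin{equation}\label{j3}
\sum_k(\alpha_k-\la_k(\widetilde A_l))_+\to0,\qquad\text{and likewise}\qquad\sum_k(\beta_k-\la_k(\widetilde B_l))_+\to0.
\end{equation}

Let $A_l,B_l$ have the eigenvectors of $\widetilde A_l,\widetilde B_l$ and the eigenvalues $\alpha,\beta$. Then $A_l\Rightarrow A$ and $B_l\Rightarrow B$. Moreover $A_l\dotplus B_l=C_1-E_l-E'_l$, where $E_l=\widetilde A_l-A_l$ and $E'_l=\widetilde B_l-B_l$. By \eqref{j2} and \eqref{j3}, these operators are bounded in trace norm, $\tr(E_l+E_l')\to t$, and their negative parts tend to zero in trace norm. Since $A_l^{-1}E_l\widetilde A_l^{-1}=A_l^{-1}-\widetilde A_l^{-1}\to0$, we have $A^{-1}E_lA^{-1}\to0$, and so $E_l\to0$ weakly. The same holds for $E'_l$. Lemma \ref{pert} completes the proof.
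\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is in Lemma \ref{ineq}. Suppose that $\gamma$ is admissible. Let $\Y$ consist of the triples $(A,B,C)$ with the following properties: $\la(A)=\alpha$ and $\la(B)=\beta$; the sequence $\gamma^0=\la(A\dotplus B)$ is minimal and $\gamma^0\le\gamma$; and $C=\diag\gamma$ in a basis in which $A\dotplus B=\diag\gamma^0$. Lemma \ref{ineq}, applied to a minimal sequence below $\gamma$, shows that $\Y$ is nonempty. Condition (b) of Lemma \ref{baire} holds on all of $\Y$. It remains to prove the density of (a).

Fix $(A,B,C)\in\Y$ and $m\in\N$. Put
\[
\xi_k=\min\big(\gamma_k,\max(\gamma^0_k,\gamma_m)\big).
\]
Then $\xi$ is admissible, $\gamma^0\le\xi\le\gamma$, $\xi_k=\gamma_k$ for $k\le m$, and $\xi_k=\gamma^0_k$ for large $k$. Apply Lemma \ref{jump} with $C_1=\diag\xi$ and $t=\sum(\xi_k-\gamma^0_k)$. Let $\nu^l=\la(A_l\dotplus B_l)$.

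By \eqref{jump1} and Lemma \ref{exch}, applied to $\xi$ and $\nu^l$, there are admissible sequences $\zeta^l\le\xi$ with $\|\zeta^l-\nu^l\|_{\ell^1}\to0$. In particular $\sum_k(\xi_k-\zeta^l_k)\to t$. Choose minimal sequences $\gamma^l\le\zeta^l$. Since $\gamma^l\le\xi$, the positive part of $\gamma^l-\gamma^0$ is summable. Then \eqref{mass} gives $\sum_k(\gamma^l_k-\gamma_k^0)\ge0$, that is,
\[
\sum_k(\xi_k-\gamma^l_k)\le t.
\]
It follows that $\sum_k(\zeta^l_k-\gamma^l_k)\to0$, and hence $\|\gamma^l-\nu^l\|_{\ell^1}\to0$.

Theorem \ref{stab} now gives $A_l'\Rightarrow A$ and $B_l'\Rightarrow B$ such that $A_l'\dotplus B_l'\Rightarrow C_1$ and $\la(A_l'\dotplus B_l')=\gamma^l$. Complete them to triples $(A'_l,B'_l,C'_l)\in\Y$. Since $\gamma^l_k\to\gamma_k$ for $k\le m$,
\[
\|(A_l'\dotplus B_l')^{-1}-(C_l')^{-1}\|\le\frac1{\gamma_m}+o(1),\qquad
\|(C_l')^{-1}-C^{-1}\|\le\frac2{\gamma_m}+o(1).
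\]
As $m$ is arbitrary, condition (a) is dense, and Lemma \ref{baire} applies.
\end{proof}

\section{Essential spectrum scenario}\label{S5}

In this section we prove Theorem \ref{ess}. Condition (i) is necessary by Lemma \ref{ineq}. If $\alpha_\infty=\beta_\infty=\infty$, then it is sufficient by Theorem \ref{main}. Two cases remain.

Suppose that $T$ is unbounded and $\tau=\la_\infty(T)<\infty$. An \emph{upper list} of $T$ consists of the isolated points of $\sigma(T)\cap(\tau,\infty)$, repeated according to multiplicity, together with a countable dense subset of its other points. Such a list $(t_i)$ is unbounded. If $\la(T_0)=\la(T)$ and $T_0\le\tau$, then $T\sim T_0\oplus\diag(t_i)$. Extra copies of the eigenvalue $\tau$ do not affect this relation.

\begin{thm}\label{two}
Theorem \ref{ess} holds when $\alpha_\infty<\infty$.
\end{thm}

\begin{proof}
Assume (i). Since $\gamma_{2k-1}\ge\alpha_k+\beta_k$, we have $\gamma_\infty\ge\alpha_\infty+\beta_\infty$. If $\gamma_\infty<\infty$, start with the bounded solution from Lemma \ref{ineq} and the three upper lists. If $\gamma_\infty=\infty$, choose $N$ with $\gamma_{N+1}\ge\alpha_\infty+\beta_\infty$ and start with a solution from Theorem \ref{fulton}. In that case add $\alpha_k,\beta_k$ for $k>N$ to the first two lists, and use $(\gamma_k)_{k>N}$ as the third. In both cases let $\Hil_0$ be the space of the starting solution.

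Arrange the entries of the first two lists in pairs $(a,b)$, in such a way that
\begin{equation}\label{sparse}
b\to\infty\quad\text{and}\quad a/b\to\infty
\end{equation}
along a sequence of pairs. Assign to each pair a different entry $c\ge a+b$ of the third list, and match each unused entry $c$ with $(\alpha_\infty,\beta_\infty)$. Adding all these triples as one dimensional summands, we get operators $A\sim A_*$, $B\sim B_*$, $C\sim C_*$ on $\Hil_0\oplus\ell^2$ with $A\dotplus B\le C$. Let $\Hil_n=\Hil_0\oplus\lspan\{e_1,\dots,e_n\}$. Let $\Y$ consist of the triples that satisfy the inequality and are obtained from this one by conjugating each operator by a unitary of some $\Hil_n$. Again only (a) of Lemma \ref{baire} has to be checked.

We use the following identity. For a bounded self-adjoint $T$, a vector $u$, and large $s$, put
\begin{equation}\label{border}
T[u,s]=\begin{pmatrix}T+uu^*&z\\z^*&s-\|u\|^2\end{pmatrix},\qquad z=(s-T-uu^*)^{1/2}u.
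\end{equation}
If $R$ is the column with entries $(s-T-uu^*)^{1/2}$ and $-u^*$, then $RR^*=s-T[u,s]$ and $R^*R=s-T$. The isometry $R(s-T)^{-1/2}$ intertwines $T$ with $T[u,s]$, and its range has codimension one. So $T[u,s]$ is unitarily equivalent to $T\oplus s$. As $s\to\infty$ with $u$ bounded, this isometry tends to the inclusion. For $T\ge1$ it follows that $\|T[u,s]^{-1}-(T\oplus s)^{-1}\|\to0$.

Fix $(A,B,C)\in\Y$, $f\in\bigcup_n\Hil_n$, and $\eps>0$. For large $n$, the space $\Hil_n$ contains $f$ and reduces $A,B,C$ to bounded operators $A_n,B_n,C_n$. Put $D=C_n-A_n-B_n\ge0$. Taking $F=D^{1/2}PD^{1/2}$ for a large finite rank projection $P$, we obtain a finite rank operator with
\begin{equation}\label{goal}
0\le F\le D\qquad\text{and}\qquad\ip{((A\dotplus B)+F)^{-1}f}f<\ip{C^{-1}f}f+\eps.
\end{equation}
It suffices to reduce the rank of $F$ by one, preserving \eqref{goal}, by an arbitrarily small change of the triple within $\Y$.

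Write $F=uu^*+F'$, where $F'\ge0$ has smaller rank. Take a summand $\CC e_p$ with $p>n$, whose values $(a,b,c)$ are far along the sequence \eqref{sparse}. Put $z=(b-B_n-uu^*)^{1/2}u$, so that $\|z\|^2\le b\|u\|^2$. Since $c/b$ is large, the map $v\mapsto(c-C_n-vv^*)^{-1/2}z$ is a strict contraction of the ball $\|v\|\le\|u\|$. Let $v$ be its fixed point. On $\Hil_n\oplus\CC e_p$ replace $B$ by $B'=B_n[u,b]$ and $C$ by $C'=C_n[v,c]$. Their off-diagonal entries agree, so on this space
\[
C'-A-B'=(D-uu^*+vv^*)\oplus(c-a-b+\|u\|^2-\|v\|^2)\ge F'\oplus0.
\]
The compression of $((A\dotplus B')+F')^{-1}$ to $\Hil_n$ is
\[
\Big(A_n+B_n+F-\frac{zz^*}{a+b-\|u\|^2}\Big)^{-1},
\]
which tends to $(A_n+B_n+F)^{-1}$ by \eqref{sparse}. Also $B'\Rightarrow B$ and $C'\Rightarrow C$. Hence $(A,B',C')$ and $F'$ satisfy \eqref{goal}, with $p$ in place of $n$.
\end{proof}

\begin{thm}\label{one}
Theorem \ref{ess} holds when $\tau:=\beta_\infty<\alpha_\infty=\infty$.
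\end{thm}

\begin{proof}
\emph{Necessity of} (ii). Since $B$ is unbounded, for each $i$ there is a unit vector $u$ with $B\ge\min(B,\tau)+2^iuu^*$. Put $\alpha^i=\la(A+2^iuu^*)$. Then $(\alpha^i,\beta,\gamma)$ is admissible by Lemma \ref{ineq}. Moreover, $\alpha_k\le\alpha^i_k\le\alpha_{k+1}$ and $\sum_k(\alpha^i_k-\alpha_k)=2^i$. Take $\alpha'=\sum_{i\ge1}2^{-i}\alpha^i$.

\emph{Sufficiency.} Lemma \ref{ineq}, applied to $(\alpha',\beta,\gamma)$, gives $C=\diag\gamma$ and $B_0\le\tau$ with $\la(B_0)=\beta$ and $\la(C-B_0)\ge\alpha'$. Lower $C-B_0$ to $A_1=\diag\alpha'$, and denote the common eigenbasis by $(e_k)$. Split $\N$ into finite intervals $J_i$ with $\sum_{k\in J_i}(\alpha'_k-\alpha_k)\ge i$. By the converse of the interlacing theorem for rank one perturbations \cite[Section 4.3]{hj}, there is $u_i\in\lspan\{e_k\}_{k\in J_i}$ such that $A_1-u_iu_i^*$ has the eigenvalues $(\alpha_k)_{k\in J_i}$ on this span. Taking traces gives $\|u_i\|^2\ge i$. Let $A$ be the direct sum of these blocks. Then $\la(A)=\alpha$ and
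\[
q_C=q_A+q_{B_0}+q_{D_0},\qquad D_0\ge\sum_iu_iu_i^*,
\]
where $D_0$ is block diagonal. The operators $A$ and $C$ will stay fixed.

Fix an upper list of $B_*$. Let $\Y$ consist of the triples $(A,B,C)$ such that $B-\tau$ is compact, $\la(B)=\beta$, the eigenvalues of $B$ above $\tau$ form a finite sublist of the upper list, and
\begin{equation}\label{room}
D:=D_0+B_0-B\ge\kappa\Big(P_B+\sum_iu_iu_i^*\Big)\qquad\text{for some }\kappa>0.
\end{equation}
Here $P_B$ is the spectral projection of $B$ for $(\tau,\infty)$. Clearly $(A,B_0,C)\in\Y$.

We describe how to insert a new eigenvalue. Let $(A,B,C)\in\Y$. Suppose that $F=xx^*+F'$ has finite rank, $F'\ge0$, and $F\le(1-4\theta)D$ for some $\theta>0$. Choose a small $\eta>0$, then an unused entry $b$ of the list, and then a large $i$. If $x=0$ the entry $b$ is arbitrary, and otherwise it is taken large. Put
\[
v=x+s\frac{u_i}{\|u_i\|},\qquad\text{where $s>0$ is such that }\|v\|^2=b-\tau+\eta.
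\]
As $i\to\infty$, $v$ tends weakly to $x$, and $w=v/\|v\|$ tends weakly to $x/\sqrt{b-\tau+\eta}$. The operator $K=B-\tau+\eta P_B$ is compact, so our choices ensure that $\|Kw\|<\eta/5$.

Compressing $K$ to $w^\perp$ changes it by at most $2\|Kw\|$. Hence the ordered positive and negative eigenvalues of $K+vv^*$, padded with zeros, are within $4\eta/5$ of those of $K\oplus(b-\tau+\eta)$. Also $K+vv^*\ge K$. By decreasing eigenvalues, we therefore obtain an operator $B'$ with $\la(B')=\beta$, whose eigenvalues above $\tau$ are those of $B$ together with $b$, and such that
\begin{equation}\label{ins}
\tfrac15\eta P_{B'}\le B+\eta P_B+vv^*-B'\le2\eta.
\end{equation}
By \eqref{room}, $\eta P_B\le\theta D$ for small $\eta$. Since $\|u_i\|\to\infty$, for large $i$ we also have
\[
vv^*\le(1+\theta)xx^*+(1+\theta^{-1})s^2\|u_i\|^{-2}u_iu_i^*\le xx^*+2\theta D.
\]
Thus $D'=D_0+B_0-B'$ satisfies $D'\ge F'+\theta D+\frac15\eta P_{B'}$. So $(A,B',C)\in\Y$ and $(1+\theta)F'\le D'$.

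The new triple can be made arbitrarily close to the old one. Indeed, for $G=B+\eta P_B$, the formula for the inverse of a rank one perturbation gives
\[
\|(G+vv^*)^{-1}y-G^{-1}y\|\le\|G\|\,|\ip{G^{-1}y}w|.
\]
The right side is small for any finitely many given $y$, and \eqref{ins} applies. Taking $F=0$ and inserting finitely many entries, we see that condition (b) of Lemma \ref{baire} is dense.

For (a), note that $\lspan\{e_k\}$ is a core for $D^{1/2}$. Hence the forms of
\[
F_n=\Big(1-\frac1n\Big)\sum_{k\le n}(D^{1/2}e_k)(D^{1/2}e_k)^*
\]
increase to $q_D$. By monotone convergence of forms \cite{si}, some $F=F_n$ satisfies
\[
\ip{(A+B+F)^{-1}f}f<\ip{C^{-1}f}f+\eps.
\]
Write $F=xx^*+F'$, with $F'\ge0$ of smaller rank, and make the insertion above. By \eqref{ins}, $B'+F'$ is within $3\eta$ of $B+F'+vv^*$, which tends weakly to $B+F$ as $i\to\infty$. Since $A$ has discrete spectrum, Lemma \ref{pert} shows that the last inequality persists for $B'$ and $F'$. After finitely many steps $F=0$, which gives (a). Lemma \ref{baire} completes the proof.
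\end{proof}

\section{Indefinite scenario}\label{S6}

We prove Theorem \ref{indef} by extending finite dimensional partial solutions. For a self-adjoint $T$, let $\mathcal D(T)$ be the space of vectors with bounded spectral support. It is a $T$-invariant core for $T$.

\begin{lem}\label{mom}
Let $T$ be unbounded from above, and let $m_0,M>0$. For all sufficiently large $m_1$, and then for all sufficiently large $m_2$, there is $w\in\mathcal D(T)$ with spectral support in $(M,\infty)$ such that
\[
\|w\|^2=m_0,\qquad\ip{Tw}w=m_1,\qquad\|Tw\|^2=m_2.
\]
\end{lem}

\begin{proof}
Take unit vectors $v_0,v_1,\ldots\in\mathcal D(T)$ with disjoint spectral supports in $(M,\infty)$, such that $s_n=\ip{Tv_n}{v_n}\to\infty$. Let $m_1>m_0s_0$. For finite sums $w=\sum\sqrt{p_n}\,v_n$, the three quantities are linear in $(p_n)$. So the values of $\|Tw\|^2$ that are compatible with $m_0$ and $m_1$ form an interval. Using only $v_0$ and $v_n$ with $n$ large gives a value of at least $(m_1-m_0s_0)s_n^2/(s_n-s_0)$. Hence this interval is unbounded.
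\end{proof}

\begin{proof}[Proof of Theorem \ref{indef}]
Let $\mathcal K$ be an auxiliary infinite dimensional Hilbert space. A \emph{partial solution} consists of a finite dimensional subspace $F\subset\mathcal K$, linear maps $t_i:F\to\mathcal K$ with $t_1+t_2+t_3=0$, and isometries
\[
U_i:L_i:=F+t_iF\to\mathcal D(T_i)\qquad\text{with }U_it_i=T_iU_i\text{ on }F.
\]
We also require that $L=F+t_1F+t_2F$ has dimension $3\dim F$. This requirement is symmetric in the three indices. We start with $F=\{0\}$.

We claim that a partial solution can be extended so that $U_1F$ contains a vector as close as we wish, in the graph norm of $T_1$, to a given $g\in\mathcal D(T_1)$. By the hypothesis we may assume that $T_2$ is unbounded from above and $T_3$ is unbounded from below.

Adding to $g$ a small vector with distant spectral support, we make $g$ and $T_1g$ linearly independent modulo $U_1L_1$. Extend $U_1^{-1}$ isometrically to these two vectors, using new directions orthogonal to $L$. Call their images $f$ and $y_1$. They are independent modulo $L$, and $\ip{y_1}\ell=\ip f{t_1\ell}$ for $\ell\in F$.

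For $i=2,3$ let $p_i=P(L_i)f$. We look for $y_2$, and for $y_3=-y_1-y_2$, such that
\begin{equation}\label{lin}
\ip{y_i}\ell=\ip{T_iU_ip_i}{U_i\ell}\qquad\text{for }\ell\in L_i,\ i=2,3.
\end{equation}
On $L_2\cap L_3=F$ the right side equals $\ip f{t_i\ell}$. Since $t_1+t_2+t_3=0$, the two conditions on $y_2$ are compatible. As $f\notin L$, they have a solution $y\in L+\CC f$ with $\ip yf=0$. They are then also satisfied by
\[
y_2=y+s(1-P(L))f+re,
\]
where $s,r>0$ and $e$ is a unit vector orthogonal to $L$, $f$, and $y_1$.

The numbers $\ip{y_2}f$ and $\ip{y_3}f$ are real and do not depend on $r$. They tend to $+\infty$ and $-\infty$ as $s\to\infty$. The norms of $y_2$ and $y_3$ tend to infinity with $r$. Choose $s$ large and then $r$ large. Lemma \ref{mom}, applied to $T_2$ and $-T_3$, gives $w_i\in\mathcal D(T_i)$, with spectral support disjoint from that of $U_iL_i$, such that $g_i=U_ip_i+w_i$ satisfies
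\[
\|g_i\|=\|f\|,\qquad\ip{T_ig_i}{g_i}=\ip{y_i}f,\qquad\|T_ig_i\|=\|y_i\|.
\]
Together with \eqref{lin}, this shows that $f\mapsto g_i$, $y_i\mapsto T_ig_i$ extends $U_i$ isometrically. Put $t_if=y_i$. Since $f,y_1,y_2$ are independent modulo $L$, we have a partial solution on $F+\CC f$. This proves the claim.

Apply the claim repeatedly, with each of the three operators in the role of $T_1$. We obtain an increasing union $\mathcal D$ of spaces $F$ such that each $U_i\mathcal D$ is a core for $T_i$. Each $U_i|_{\mathcal D}$ extends to a unitary from $\overline{\mathcal D}$ onto $\Hil$, and
\[
\sum_i\ip{T_iU_if}{U_if'}=\sum_i\ip{t_if}{f'}=0\qquad\text{for }f,f'\in\mathcal D.
\]
Identifying $\overline{\mathcal D}$ with $\Hil$ completes the proof.
\end{proof}

\section{Remarks and examples}\label{S7}

\subsection{Form sums and operator sums}
Von Neumann \cite{vn} showed that every unbounded self-adjoint operator has a unitary conjugate whose domain meets its own only in zero. In Horn's problem this behavior can be forced by the eigenvalues.

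\begin{thm}\label{example}
There is an admissible triple $(\alpha,\alpha,\gamma)$ of unbounded sequences such that $\dom A\cap\dom B=\{0\}$ whenever $\la(A)=\la(B)=\alpha$ and $\la(A\dotplus B)=\gamma$.
\end{thm}

\begin{proof}
For $j\ge0$ put $\varphi_j=100^{-3^j}$, $d_j=100^{-j}\varphi_j^{-2}$, and $a_j=d_0+\dots+d_j$. Let $V_j\subset\ell^2$ be the span of the first $2^j$ basis vectors. Write $V_{j+1}=V_j\oplus V_j$, and let $R_j$ rotate these two halves into each other by the angle $\varphi_j$, while fixing $V_{j+1}^\perp$. Put
\[
W_j^\pm=\lim_{n\to\infty}R_n^{\pm1}\cdots R_j^{\pm1},\qquad P_j^\pm=P(W_j^\pm V_j)=P(W_0^\pm V_j),\qquad A^\pm=\sum_jd_j(1-P_j^\pm).
\]
Then $\|W_j^\pm-1\|\le2\varphi_j$. The operators $A^\pm\ge0$ have the same eigenvalues $\alpha$, with $\alpha_k=a_j$ for $2^j<k\le2^{j+1}$.

Let $v\in V_{j+1}$ be a unit vector. For $i>j$ we have $\|(1-P_i^\pm)v\|\le2\varphi_i$. Also $P(R_jV_j)+P(R_j^{-1}V_j)\ge2\sin^2\varphi_j$ on $V_{j+1}$, and $\|P_j^\pm-P(R_j^{\pm1}V_j)\|\le4\varphi_{j+1}=4\varphi_j^3$. Therefore
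\[
q_{A^+}(v)+q_{A^-}(v)\le2a_j-d_j(2\sin^2\varphi_j-8\varphi_j^3)+8\sum_{i>j}100^{-i}\le2a_j-100^{-j}.
\]
So $A^+\dotplus A^-$ is defined, and its eigenvalues satisfy $\gamma_{2^{j+1}}\le2a_j-100^{-j}$.

Now let $A,B$ be any solution for $(\alpha,\alpha,\gamma)$, and suppose that $f\in\dom A\cap\dom B$ is a unit vector. Let $P,Q$ project onto the first $n=2^j$ eigenvectors of $A,B$. Then $\|f-Pf\|$ and $\|f-Qf\|$ are $O(1/a_j)$. For large $j$, the conditions $Pv=0$ and $Qv\in\CC Qf$ amount to $2n-1$ linear equations. So they hold for some unit vector $v$ in the span of the first $2n$ eigenvectors of $A\dotplus B$. For this vector,
\[
\|Qv\|\,\|Qf\|=|\ip v{Qf-Pf}|=O(1/a_j).
\]
Hence $\gamma_{2n}\ge q_A(v)+q_B(v)\ge2a_j-a_j\|Qv\|^2=2a_j-O(1/a_j)$. This is impossible, since $100^{-j}a_j\to\infty$.
\end{proof}

\subsection{Inverse operators and unitary equivalence}
By \eqref{par}, Theorem \ref{main} describes the eigenvalues of positive compact operators $X,Y$ and of their parallel sum, when the latter is injective. The condition is that the reciprocals satisfy \eqref{horn}. This is a different problem from the one for $X+Y$ solved in \cite{blt}.

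For discrete spectrum the relation $\sim$ is unitary equivalence. In general it cannot be replaced by unitary equivalence in Theorem \ref{ess}. For example, if $A_*,B_*,C_*$ all have spectrum $[0,\infty)$, then (i) and (ii) hold. But if $A$ is injective, so is $A\dotplus B$, whereas $C_*$ may have a kernel. The dimensions of kernels are likewise left free in \cite{blt}.

\subsection{Examples with Laplacians}
Diagonal matrices show that \eqref{horn} holds whenever $\gamma\ge\alpha+\beta$. So if $T$ is bounded from below with discrete spectrum and $T'\ge T$, then $T'$ is the average, in the sense of forms, of two unitary conjugates of $T$. On a bounded Lipschitz domain this exhibits the Dirichlet Laplacian as the average of two copies of the Neumann Laplacian. It applies equally to $T'=T+xx^*$, which for matrices is excluded by the trace when $x\ne0$.

Finally, let $A_*$ be bounded from below with discrete spectrum, and let $B_*\ge0$ be unbounded with $0\in\sigma_{ess}(B_*)$. Then $\beta=0$, and Theorem \ref{ess} says that the possible eigenvalues of the sum are given by
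\[
\gamma\ge\alpha\qquad\text{and}\qquad\sum_k\min(\gamma_k-\alpha_k,\ \alpha_{k+1}-\alpha_k)=\infty.
\]
Take for $A_*$ the Laplacian on the sphere $S^2$, and raise its eigenvalue $j(j+1)$, of multiplicity $2j+1$, by $\eps_j\in[0,1]$. The result is the spectrum of such a sum exactly when $\sum\eps_j=\infty$. Divergence of the total shift $\sum(2j+1)\eps_j$ is not enough.

\end{document}
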